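\documentclass[twoside,12pt,leqno]{amsproc}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Regular Sylow subgroups of linear groups]{The regular Sylow $p$-subgroups of $\GL_n(\ZZ/p^m\ZZ)$\\ for large $m$}
\author{Claude}
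\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D15, 20E18, 20G25, 20H25}

\begin{abstract}
Wehrfritz asked in 1982 when a Sylow $p$-subgroup of $\GL_n(\ZZ/p^m\ZZ)$ is regular (Kourovka Notebook, Problem~8.3). We answer this for all $m\ge 2n$: the group is regular if and only if $p>n^2-n+1$. For $m<2n$ our answer is incomplete, but we prove that the group is irregular if $p\le m(n-m)$, so the classical sufficient condition $p\ge mn$ is asymptotically sharp when $m/n\to0$. We also prove that the Sylow $p$-subgroups of a Chevalley group over $\ZZ/p^m\ZZ$ with irreducible root system $\Phi$ are regular for all $m$ if and only if $p>|\Phi|+1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Philip Hall~\cite{Hall} singled out a class of $p$-groups in which $p$-th powers behave almost as they do in abelian groups. We write $\mho(H)$ for the subgroup generated by the $p$-th powers in a group $H$, and $\gamma_i(H)$ for the terms of the lower central series, with $H'=\gamma_2(H)$.

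\begin{definition}\label{D:regular}
A finite $p$-group $G$ is \emph{regular} if
\[
 y^{-p}x^{-p}(xy)^p\in\mho(\langle x,y\rangle')\qquad\text{for all $x,y\in G$.}
\]
\end{definition}

Subgroups and quotients of regular groups are regular, and so is every $p$-group of nilpotency class less than $p$; see~\cite[III.10]{Huppert}.

Fix a prime $p$. For $n\ge2$ and $m\ge1$, let $P(n,m)$ be the group of $n\times n$ matrices over $\ZZ/p^m\ZZ$ that are upper unitriangular modulo $p$. This is a Sylow $p$-subgroup of $\GL_n(\ZZ/p^m\ZZ)$. Wehrfritz posed the following question in 1982~\cite[Problem~8.3]{Kourovka}.

\begin{question}\label{Q:W}
For which $n$, $m$ and $p$ is $P(n,m)$ regular?
\end{question}

The class of $P(n,m)$ is at most $nm-1$, so the group is regular if $p\ge nm$. This says nothing once $m$ is large, and that is the case we settle.

We prove three theorems about Question~\ref{Q:W}. First, if $p>n^2-n+1$, then $P(n,m)$ is regular for every $m$ (Theorem~\ref{T:regular}). Second, if $p\le n^2-n+1$ and $2p\le n(m-2)+5$, then $P(n,m)$ is irregular (Theorem~\ref{T:largem}). Together these give
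\[
 \text{\emph{for $m\ge 2n$, the group $P(n,m)$ is regular if and only if $p>n^2-n+1$.}}
\]
Third, $P(n,m)$ is irregular if $p\le k(n-k)$ for some positive integer $k\le m$ (Theorem~\ref{T:smallm}). These results leave only finitely many undecided cases for each $n$, and only finitely many for each $p$. They do not answer Question~\ref{Q:W} completely when $3\le m<2n$, and Corollary~\ref{C:m0} records how close they come.

Section~\ref{S2} describes $p$-th powers in the inverse limit of the groups $P(n,m)$, and Section~\ref{S3} turns regularity into a linear condition. The three theorems are proved in Section~\ref{S4}. Section~\ref{S5} treats Chevalley groups, where the root system $\Phi$ gives the threshold $|\Phi|+1$.

We close this introduction with the history of the question and the sources of our method. For $m=1$ the group is regular precisely when $p\ge n$ (Yagzhev~\cite{Yagzhev}), and for $m=2$ precisely when $p\ge2n$ (Kolesnikov~\cite{Kol01}). Kolesnikov~\cite{Kol06} proved regularity for all $m$ when $p>n^2$, and obtained similar results for Chevalley groups. He later showed that well-known necessary conditions for regularity hold whenever $n\le(p-1)/2$, see~\cite{Kol13}. The strongest negative result known to us is due to Kolesnikov and Leontiev~\cite{KL}: if $p\equiv1\pmod3$, then $P(n,m)$ is irregular for $n\ge(p+2)/3$ and $m\ge3$. Thus for large $m$ the whole range $\sqrt p<n<(p+2)/3$ was undecided. Theorem~\ref{T:largem} shows that irregularity sets in at the bottom of this range.

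Our proof of irregularity adapts an idea from the work of Bernhardt, Boykett, Devillers, Flake and Glasby~\cite[Section~4]{BBDFG} on the functional equation $f(xk)=xf(x)$. Building on Hall's collection process, they assign a \emph{load} to each term of a collected product, and show that its exponent is an integer combination of binomial coefficients $\binom qj$ with $j$ at most the load. Divisibility of binomial coefficients then removes the terms of small load, and they control what remains by placing one variable deep in the lower central series. They do this to make a product vanish. We choose the depth so that only the terms linear in the deep variable survive, and then prove that these do not vanish. Our proof of regularity combines Lazard's filtration of $p$-adic matrix groups~\cite{Lazard} with a breadth argument of Leedham-Green, Neumann and Wiegold~\cite{LNW}. The new point there is that the dimension $n^2-n$ of a generic conjugacy class governs regularity, rather than the dimension $n^2$ of the group.

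\section{Degrees and \texorpdfstring{$p$}{p}-th powers}\label{S2}

In this section we filter the $p$-adic matrices by degree and count the $p$-th powers in a closed subgroup. Let $v$ be the valuation on an algebraic closure of $\QQ_p$ with $v(p)=1$, and let $E_{ij}$ denote the matrix units.

\begin{definition}
The \emph{degree} of $a=(a_{ij})\in M_n(\QQ_p)$ is
\[
 \deg a=\min_{i,j}\,\bigl(n\,v(a_{ij})+j-i\bigr).
\]
We put $J_s=\{a\mid\deg a\ge s\}$ and $P_n=1+J_1$.
\end{definition}

Each $J_s$ is a $\ZZ_p$-lattice, and we have $J_rJ_s\subseteq J_{r+s}$ and $pJ_s=J_{s+n}$. The set $P_n$ consists of the matrices over $\ZZ_p$ that are upper unitriangular modulo $p$. It is a Sylow pro-$p$ subgroup of $\GL_n(\ZZ_p)$, and its reduction modulo $p^m$ is $P(n,m)$. Moreover
\begin{equation}\label{E:sandwich}
 J_{nm}\subseteq p^mM_n(\ZZ_p)\subseteq J_{nm-n+1}.
\end{equation}
Since $\gamma_s(P_n)\le1+J_s$, the first inclusion gives the bound on the class of $P(n,m)$ quoted above. We shall use the matrices
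\[
 N_n=\sum_{i=1}^{n-1}E_{i,i+1}\qquad\text{and}\qquad \Pi_n=N_n+pE_{n1},
\]
which lie in $J_1$ and satisfy $N_n^n=0$ and $\Pi_n^n=p$.

\begin{remark}\label{R:monotone}
If $n'\ge n$ and $m'\ge m$, then $P(n,m)$ is a quotient of a subgroup of $P(n',m')$. So if the first group is irregular, then so is the second.
\end{remark}

\begin{lemma}\label{L:isometry}
Suppose that $n\le p-2$. Then $\deg(g^p-h^p)=\deg(g-h)+n$ for all $g,h\in P_n$. In particular, the $p$-th power map on $P_n$ is injective.
\end{lemma}

\begin{proof}
Write $g=1+a$ and $h=1+b$, and assume that $d=\deg(a-b)$ is finite. Then
\[
 g^p-h^p=\sum_{j=1}^p\binom pj(a^j-b^j),\qquad\text{where}\quad\deg(a^j-b^j)\ge d+j-1.
\]
The term with $j=1$ has degree $d+n$. The terms with $1<j<p$ have degree at least $d+n+1$, and the last term has degree at least $d+p-1>d+n$.
\end{proof}

Every closed subgroup $H$ of $P_n$ is a $p$-adic Lie group~\cite[Part~II, Chapter~V]{Serre}. We need the following form of this fact. There is a $\QQ_p$-subspace $L(H)$ of $M_n(\QQ_p)$, of dimension $\dim H$, such that for all large $s$ the exponential series maps $L(H)\cap J_s$ onto
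\[
 H_s=H\cap(1+J_s).
\]
The series also shows that $\deg(\exp a-\exp b)=\deg(a-b)$ for $a,b\in J_s$ when $s>n$. It follows that
\begin{equation}\label{E:centralizer}
 L(C_H(x))=\{a\in L(H)\mid ax=xa\}\qquad\text{for all $x\in P_n$.}
\end{equation}

\begin{lemma}\label{L:measure}
Suppose that $n\le p-2$, and let $H$ be a closed subgroup of $P_n$. The set $\{h^p\mid h\in H\}$ is closed, and its normalized Haar measure in $H$ is $p^{-\dim H}$.
\end{lemma}

\begin{proof}
The set is closed because $H$ is compact. Two elements $g,h\in H$ lie in the same coset of $H_s$ if and only if $\deg(g-h)\ge s$. By Lemma~\ref{L:isometry}, the $p$-th powers therefore meet exactly $|H:H_s|$ cosets of $H_{s+n}$. Their measure is the limit of $|H_s:H_{s+n}|^{-1}$ as $s\to\infty$. For large $s$, the exponential map matches the cosets of $H_{s+n}$ in $H_s$ with the cosets of $p\,(L(H)\cap J_s)$ in the lattice $L(H)\cap J_s$. There are $p^{\dim H}$ of these.
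\end{proof}

\section{Collecting \texorpdfstring{$(xy)^p$}{(xy)\^{}p}}\label{S3}

In this section we show that regularity forces a linear relation between the conjugates of $y$ by powers of $x$. The relation is described by a polynomial of the following kind.

\begin{definition}
A polynomial $g\in\ZZ[t]$ is \emph{admissible} if $g\equiv t^{p-2}\pmod p$.
\end{definition}

The basic example is the polynomial $g_*$ defined by
\begin{equation}\label{E:gstar}
 \sum_{i=0}^{p-1}(1+t)^i=\sum_{a=0}^{p-1}\binom p{a+1}t^a=p+t\,g_*(t).
\end{equation}
We begin with the familiar case in which the conjugates of $y$ commute.

\begin{lemma}\label{L:abelian}
Let $G$ be a regular $p$-group and let $x\in G$. Let $A$ be an abelian subgroup normalized by $x$, written additively, and put $Ta=a^x-a$ for $a\in A$. Then for each $y\in A$ there is an admissible polynomial $g$ with $Tg(T)y=0$.
\end{lemma}

\begin{proof}
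We have $(xy)^p=x^p\,y^{x^{p-1}}\cdots y^xy$, so $y^{-p}x^{-p}(xy)^p$ is the element $Tg_*(T)y$ of $A$ by~\eqref{E:gstar}. The derived subgroup of $\langle x,y\rangle$ is $T\ZZ[T]y$. By regularity, $Tg_*(T)y=pTh(T)y$ for some $h\in\ZZ[t]$. Take $g=g_*-ph$.
\end{proof}

Now let $x$ and $y=1+Y$ be arbitrary elements of $P_n$. Define a linear operator $T$ on $M_n(\QQ_p)$ by
\[
 Ta=x^{-1}ax-a=x^{-1}\bigl(a(x-1)-(x-1)a\bigr).
\]
The second expression shows that $TJ_s\subseteq J_{s+1}$.

\begin{definition}
A \emph{monomial of length} $r\ge1$ is a formal product
\[
 (T^{a_1}Y)(T^{a_2}Y)\cdots(T^{a_r}Y),\qquad a_1,\dots,a_r\ge0.
\]
Its \emph{load} is $r+a_1+\cdots+a_r$.
\end{definition}

The next lemma is a version for rings of the labelling argument in~\cite[Section~3]{Hall} and~\cite[Lemma~4.3]{BBDFG}.

\begin{lemma}\label{L:load}
For each $q\ge1$, the matrix $x^{-q}(xy)^q-1$ is a finite integer combination of monomials with the following properties.
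\begin{enumerate}[{\rm (a)}]
\item The coefficient of $T^aY$ is $\binom q{a+1}$.
\item The coefficient of a monomial of load $\ell$ has the form $\sum_{j=1}^\ell c_j\binom qj$, where the $c_j$ are non-negative integers independent of $q$. In particular, it is divisible by $p$ if $q=p>\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y_i=x^{-i}Yx^i=\sum_a\binom iaT^aY$. Then
\[
 x^{-q}(xy)^q=(1+Y_{q-1})\cdots(1+Y_1)(1+Y_0).
\]
On expanding, the monomial with exponents $a_1,\dots,a_r$ has coefficient
\[
 \sum_{q>i_1>\cdots>i_r\ge0}\binom{i_1}{a_1}\cdots\binom{i_r}{a_r}.
\]
Taking $r=1$ gives (a). In general this sum counts the labels $(i_1,\dots,i_r;B_1,\dots,B_r)$ in which $q>i_1>\cdots>i_r\ge0$ and $B_k$ is an $a_k$-element subset of $\{0,\dots,i_k-1\}$. A label involves between $1$ and $\ell$ distinct integers, and the conditions on it refer only to their relative order. Hence the number $c_j$ of labels involving exactly a given $j$-element subset of $\{0,\dots,q-1\}$ depends neither on the subset nor on $q$. This proves~(b).
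\end{proof}

If $Y$ has large degree, then Lemma~\ref{L:load} makes the nonlinear terms negligible.

\begin{lemma}\label{L:deep}
Suppose that $p\ge n+2$ and that $P(n,m)$ is regular. Let $x\in P_n$ and $Y\in J_s$, where $s\ge1$. Then there is an admissible polynomial $g$ such that
\[
 Tg(T)Y\in J_{2s+n}+p^mM_n(\ZZ_p).
\]
\end{lemma}

\begin{proof}
Put $y=1+Y$. All congruences in this proof are modulo $J_{2s+n}$. A monomial of length $r\ge2$ and load $\ell$ has degree at least $r(s-1)+\ell\ge 2s+\ell-2$. Apply Lemma~\ref{L:load} with $q=p$. If $\ell<p$, then the monomial lies in $J_{2s}$ and its coefficient is divisible by $p$. If $\ell\ge p$, then its degree is at least $2s+p-2\ge2s+n$. In both cases its contribution lies in $J_{2s+n}$. Thus
\[
 x^{-p}(xy)^p\equiv1+pY+Tg_*(T)Y.
\]
The special case $x=1$ shows that
\begin{equation}\label{E:power}
 (1+Z)^p\equiv1+pZ\qquad\text{for all $Z\in J_s$.}
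\end{equation}
As $pYJ_s\subseteq J_{2s+n}$, we obtain $y^{-p}\equiv1-pY$ and
\begin{equation}\label{E:defect}
 y^{-p}x^{-p}(xy)^p\equiv1+Tg_*(T)Y.
\end{equation}

The map $1+Z\mapsto Z$ identifies $(1+J_s)/(1+J_{2s})$ with the finite additive group $J_s/J_{2s}$, on which $x$ acts as $1+T$. Put $M=T\ZZ[T]Y+J_{2s}$. Then $1+M$ is a group which is normalized by $x$ and $y$ and contains $[y,x]$. Hence it contains $\langle x,y\rangle'$. The set $1+pM$ is also a group, since $pM=pT\ZZ[T]Y+J_{2s+n}$ and products of two elements of $pM$ lie in $J_{2s+n}$. By~\eqref{E:power} it contains $\mho(\langle x,y\rangle')$.

Since $P(n,m)$ is regular, the left side of~\eqref{E:defect} lies in $1+pM+p^mM_n(\ZZ_p)$. So for some $h\in\ZZ[t]$ the polynomial $g=g_*-ph$ has the required property.
\end{proof}

To contradict such a relation, we use the fact that an admissible polynomial cannot be too small at $p-1$ distinct points.

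\begin{lemma}\label{L:interpolation}
Let $\tau_1,\dots,\tau_{p-1}$ be distinct elements of an algebraic closure of $\QQ_p$ with $v(\tau_i)\ge0$. If $g$ is admissible, then
\[
 \min_i v(g(\tau_i))\le\max_i\sum_{j\ne i}v(\tau_i-\tau_j).
\]
\end{lemma}

\begin{proof}
By Hensel's lemma, $g=g_0g_1$ in $\ZZ_p[t]$, where $g_0$ is monic of degree $p-2$ and $g_1\equiv1\pmod p$. Thus $v(g(\tau_i))=v(g_0(\tau_i))$. Comparing leading coefficients in Lagrange's interpolation formula gives
\[
 1=\sum_{i=1}^{p-1}\frac{g_0(\tau_i)}{\prod_{j\ne i}(\tau_i-\tau_j)}.
\]
At least one summand has valuation at most $0$.
\end{proof}

\section{Which groups \texorpdfstring{$P(n,m)$}{P(n,m)} are regular}\label{S4}

In this section we prove our three theorems. The subsections deal in turn with large $p$, large $m$ and small $m$.

\subsection{Large \texorpdfstring{$p$}{p}}

We show that if $Q$ is a two-generator section of $P_n$ with $\mho(Q')=1$, then $Q'$ has only small orbits on $Q$ by conjugation. This bounds the class of $Q$, by the following variant of an argument in~\cite{LNW}.

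\begin{lemma}\label{L:breadth}
Let $p$ be odd, and let $Q$ be a finite $p$-group with $\gamma_p(Q)\ne1$. Then $|Q':C_{Q'}(x)|\ge p^{p-2}$ for some $x\in Q$.
\end{lemma}

\begin{proof}
Write $\gamma_i=\gamma_i(Q)$. For $2\le i\le p-1$ we have $\gamma_{i+1}\ne\gamma_{i+2}$, so the centralizer of $\gamma_i/\gamma_{i+2}$ in $Q$ is a proper subgroup. These $p-2$ subgroups each have index at least $p$, so some $x\in Q$ lies in none of them. Put $C=C_Q(x)$. If $\gamma_i=(C\cap\gamma_i)\gamma_{i+1}$, then $[\gamma_i,x]\le\gamma_{i+2}$. Hence $(C\cap\gamma_i)\gamma_{i+1}$ is a proper subgroup of $\gamma_i$ for $2\le i\le p-1$, and
\[
 |Q':C\cap Q'|=\prod_{i\ge2}|\gamma_i:(C\cap\gamma_i)\gamma_{i+1}|\ge p^{p-2}.\qedhere
\]
\end{proof}

We also use the following result of Arganbright~\cite{Arganbright}, which is contained in the main theorem of Gonz\'alez-S\'anchez and Jaikin-Zapirain~\cite{GJ}.

\begin{lemma}\label{L:potent}
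Let $p$ be odd, and let $G$ be a finite $p$-group with $\gamma_{p-1}(G)\le\mho(G)$. Then every element of $\mho(G)$ is a $p$-th power in $G$.
\end{lemma}

In a pro-$p$ group, $\gamma_i$ and $\mho$ denote the corresponding closed subgroups, and quotients are taken by closed normal subgroups.

\begin{proposition}\label{P:regular}
Suppose that $2\le n\le p-2$, and let $S$ be a closed subgroup of $P_n$ with $\dim S\le2p-4$. Suppose that for each $x\in S$ the linear map $a\mapsto ax-xa$ has rank at most $p-3$ on $L(S)$. Then every finite quotient of $S$ is regular.
\end{proposition}

\begin{proof}
Let $\overline K$ be generated by two elements of a finite quotient of $S$, and put $Q=\overline K/\mho(\overline K{}')$. It suffices to show that $\gamma_p(Q)=1$. Indeed, $Q$ is then regular with $\mho(Q')=1$, so the two elements satisfy the condition in Definition~\ref{D:regular}.

Let $K$ be the preimage of $\overline K$ in $S$. Put $H=K'$, $U=\mho(H)$ and $d=\dim H$. Then $Q$ is a quotient of $K/U$, and $H$ maps onto $Q'$.

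We first show that $U$ consists of $p$-th powers. By Lemma~\ref{L:measure} we have $|H:U|\le p^d$. As $K/U$ is a pro-$p$ group, its lower central series decreases strictly until it reaches the identity. Hence $\gamma_{d+2}(K)\le U$. Since $d+2\le2p-2$, it follows that
\[
 \gamma_{p-1}(H)\le\gamma_{2p-2}(K)\le U.
\]
Thus Lemma~\ref{L:potent} applies to every finite quotient of $H$. The set of $p$-th powers in $H$ is closed, so it equals $U$. By Lemma~\ref{L:measure} again, $|H:U|=p^d$.

Now let $x\in K$ and put $C=C_H(x)$. An element of $C\cap U$ has the form $h^p$ with $h\in H$. Then $(h^x)^p=h^p$, so $h\in C$ by Lemma~\ref{L:isometry}. Therefore $C\cap U$ is exactly the set of $p$-th powers in $C$, and $|C:C\cap U|=p^{\dim C}$ by Lemma~\ref{L:measure}. Consequently
\[
 |H:CU|=p^{\dim H-\dim C}\le p^{p-3},
\]
because $\dim H-\dim C$ is the rank of $a\mapsto ax-xa$ on $L(H)\subseteq L(S)$, by~\eqref{E:centralizer}. The image of $CU$ in $Q$ centralizes the image of $x$. So the centralizer in $Q'$ of each element of $Q$ has index at most $p^{p-3}$, and $\gamma_p(Q)=1$ by Lemma~\ref{L:breadth}.
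\end{proof}

\begin{theorem}\label{T:regular}
If $p>n^2-n+1$, then $P(n,m)$ is regular for every $m$.
\end{theorem}

\begin{proof}
The integer $n^2-n+2$ is even and at least $4$, so $p\ge n^2-n+3$. Hence $n\le p-2$ and $\dim P_n=n^2\le2(n^2-n)+2\le2p-4$. The matrices commuting with a given $n\times n$ matrix form a space of dimension at least $n$. So $a\mapsto ax-xa$ has rank at most $n^2-n\le p-3$ for every $x\in P_n$. Apply Proposition~\ref{P:regular} with $S=P_n$.
\end{proof}

\subsection{Large \texorpdfstring{$m$}{m}}

Lemma~\ref{L:deep} requires $p\ge n+2$. The smaller primes are covered by the case $m=2$, due to Kolesnikov~\cite{Kol01}, of which we include a short proof.

\begin{lemma}\label{L:m2}
If $p\le2n-1$ and $m\ge2$, then $P(n,m)$ is irregular.
\end{lemma}

\begin{proof}
By Remark~\ref{R:monotone} we may take $m=2$. Identify the kernel $A$ of reduction modulo $p$ with the additive group $M_n(\FF_p)$. Take $x=1+N$, where $N=N_n$, and $y=E_{n1}\in A$. If $P(n,2)$ is regular, then $T^{p-1}y=0$ by Lemma~\ref{L:abelian}, since $pA=0$.

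Grade $A$ by giving $E_{ij}$ grade $j-i$. As $Ta=x^{-1}(aN-Na)$, the component of $T^{p-1}y$ of grade $p-n$ is
\[
 \sum_{j=0}^{p-1}(-1)^j\binom{p-1}jN^jE_{n1}N^{p-1-j}=\sum_jE_{n-j,\,p-j}.
\]
The last sum is over those $j$ for which both $j$ and $p-1-j$ lie in $\{0,\dots,n-1\}$. It is not empty since $p-1\le2n-2$, and this is a contradiction.
\end{proof}

\begin{theorem}\label{T:largem}
If $p\le n^2-n+1$ and $2p\le n(m-2)+5$, then $P(n,m)$ is irregular.
\end{theorem}

\begin{proof}
The second inequality forces $m\ge2$. By Lemma~\ref{L:m2} we may therefore assume that $p\ge n+2$. Suppose that $P(n,m)$ is regular. Put
\[
 s=p-2,\qquad x=1+\Pi_n,\qquad Y=\Pi_n^sE_{nn}\in J_s.
\]
The second inequality says that $2s+n\le nm-n+1$. So by Lemma~\ref{L:deep} and~\eqref{E:sandwich}, there is an admissible polynomial $g$ with
\begin{equation}\label{E:toodeep}
 \deg\bigl(Tg(T)Y\bigr)\ge2s+n=2p+n-4.
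\end{equation}
We compute this degree by diagonalizing $T$.

Choose $\pi$ with $\pi^n=p$ and a primitive $n$-th root of unity $\zeta$. Put $\pi_i=\zeta^i\pi$ and $\nu=nv$, so that $\nu(\pi)=1$. Since $p\nmid n$, the extension $\QQ_p(\zeta)/\QQ_p$ is unramified, and the $n$ powers of $\zeta$ are distinct in its residue field. Let $D=\diag(1,\pi,\dots,\pi^{n-1})$ and $W=(\zeta^{ij})_{1\le i,j\le n}$. Then $W^{-1}=(\zeta^{-ij}/n)$, so $W$ and $W^{-1}$ both have integral entries. For $a\in M_n(\QQ_p)$ write $\widehat a=W^{-1}D^{-1}aDW$. The $(i,j)$ entry of $D^{-1}aD$ is $\pi^{j-i}a_{ij}$, and hence
\[
 \deg a=\min_{i,j}\nu(\widehat a_{ij}).
\]

The matrix $D^{-1}\Pi_nD$ is $\pi$ times a cyclic permutation matrix, and $\widehat{\Pi}_n=\diag(\pi_1,\dots,\pi_n)$. Every entry of $\widehat E_{nn}$ equals $1/n$, so $\nu(\widehat Y_{ij})=s$ for all $i,j$. The operator $T$ multiplies $\widehat a_{ij}$ by
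\[
 \tau_{ij}=\frac{1+\pi_j}{1+\pi_i}-1=\frac{\pi_j-\pi_i}{1+\pi_i}.
\]
Here $\tau_{ii}=0$, and $\nu(\tau_{ij})=1$ for $i\ne j$. Therefore
\begin{equation}\label{E:degree}
 \deg\bigl(Tg(T)Y\bigr)=s+1+\min_{i\ne j}\nu(g(\tau_{ij})).
\end{equation}

Next we measure the distances between these eigenvalues. Let $(i,j)\ne(k,l)$, with $i\ne j$ and $k\ne l$. Up to a unit, $\tau_{ij}-\tau_{kl}$ equals
\[
 \alpha\pi+\beta\pi^2,\qquad\text{where}\quad\alpha=\zeta^j+\zeta^k-\zeta^i-\zeta^l\quad\text{and}\quad\beta=\zeta^{j+k}-\zeta^{i+l}.
\]
If $\alpha$ is a unit, then $\nu(\tau_{ij}-\tau_{kl})=1$. Suppose that $\alpha$ is not a unit, so that $\nu(\alpha\pi)\ge n+1\ge3$. If $\beta$ were not a unit either, then the pairs $\zeta^j,\zeta^k$ and $\zeta^i,\zeta^l$ would have the same sum and the same product in the residue field. This would give $\{j,k\}=\{i,l\}$, and so $(i,j)=(k,l)$, as $i\ne j$. Hence $\beta$ is a unit and $\nu(\tau_{ij}-\tau_{kl})=2$. In particular, the $n^2-n$ numbers $\tau_{ij}$ with $i\ne j$ are distinct.

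Fix $(i,j)$, and let $c\ne0$ be the residue of $\zeta^j-\zeta^i$. The element $\alpha$ is a non-unit precisely when $\zeta^l=\zeta^k+c$ in the residue field. For each $k$ this has at most one solution $l$. It cannot have a solution for every $k$, since translation by $c$ would then permute the $n$-th roots of unity, and summing over them would give $nc=0$. So there are at most $n-1$ solutions $(k,l)$, one of which is $(i,j)$. Thus $\nu(\tau_{ij}-\tau_{kl})=2$ for at most $n-2$ pairs $(k,l)$.

Since $p-1\le n^2-n$, we can apply Lemma~\ref{L:interpolation} to $p-1$ of the numbers $\tau_{ij}$ with $i\ne j$. It gives
\[
 \min_{i\ne j}\nu(g(\tau_{ij}))\le(p-2)+(n-2).
\]
By~\eqref{E:degree}, the degree of $Tg(T)Y$ is at most $2p+n-5$. This contradicts~\eqref{E:toodeep}.
\end{proof}

\begin{corollary}\label{C:main}
If $m\ge2n$, then $P(n,m)$ is regular if and only if $p>n^2-n+1$.
\end{corollary}

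\begin{proof}
If $m\ge2n$ and $p\le n^2-n+1$, then $2p\le n(2n-2)+2\le n(m-2)+5$. Now use Theorems~\ref{T:regular} and~\ref{T:largem}.
\end{proof}

\subsection{Small \texorpdfstring{$m$}{m}}

In Theorem~\ref{T:largem}, about half of the available degrees are spent on making $Y$ deep. When $p$ is small compared with $n^2$, we can avoid this cost by placing $Y$ in an off-diagonal block.

\begin{theorem}\label{T:smallm}
If $p\le k(n-k)$ for some integer $k$ with $1\le k\le m$, then $P(n,m)$ is irregular.
\end{theorem}

\begin{proof}
If $p\le n-1$, then we may take $k=1$. Put $b=n-k$. Either $k=1$ or $p>b$, so $b^j$ is prime to $p$ for $0\le j<k$.

Let $x\in P_n$ be the block diagonal matrix with blocks $(1+\Pi_b)^{-1}$ and $1+N_k$, where $\Pi_1=(p)$ and $N_1=(0)$. The matrices in $P_n$ that differ from the identity only in the upper right $b\times k$ block form an abelian subgroup. We identify it with the additive group $A$ of $b\times k$ matrices over $\ZZ_p$. Let $u$ be left multiplication by $\Pi_b$ on $A$, and let $w_0$ be right multiplication by $N_k$. These operators commute, and conjugation by $x$ acts as $(1+u)(1+w_0)$. Thus $T=u+w$, where $w=(1+u)w_0$.

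Take $y=E_{b1}\in A$. The matrices $u^iw_0^jy=E_{b-i,\,j+1}$, for $0\le i<b$ and $0\le j<k$, form a basis of $A$. Hence $y$ generates $A$ freely as a module over the ring
\[
 R=\ZZ_p[u]\oplus\ZZ_p[u]w\oplus\cdots\oplus\ZZ_p[u]w^{k-1},\qquad u^b=p,\quad w^k=0.
\]
Suppose that $P(n,m)$ is regular. By Lemma~\ref{L:abelian}, there is an $f\in\ZZ[t]$ with
\[
 f\equiv t^{p-1}\pmod p\qquad\text{and}\qquad f(u+w)\in p^mR.
\]

Define the weight of an element of $R$ by $\wt(\sum_jc_jw^j)=\min_j(b\,v(c_j)+j)$, where $c_j\in\ZZ_p[u]$ and $v(u)=1/b$. The weight of a product is at least the sum of the weights, and elements of $p^mR$ have weight at least $mb$. Put $e=t^b-p$ and write
\[
 f=\sum_{j\ge0}\sum_{i=0}^{b-1}c_{ij}\,t^ie^j\qquad\text{with $c_{ij}\in\ZZ$.}
\]
We have $e(u+w)=\sum_{r=1}^b\binom bru^{b-r}w^r$. Hence the value of $t^ie^j$ at $u+w$ has weight at least $i+jb$ and is divisible by $w^j$. For $j<k$, the coefficient of $w^j$ in this value is $b^ju^{i+j(b-1)}$.

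We claim that $p$ divides $c_{ij}$ whenever $j<k$. If not, then
\[
 \lambda=\min\{b\,v(c_{ij})+i+jb\mid 0\le i<b,\ 0\le j<k\}
\]
is less than $kb$. Choose $(i,j)$ attaining this minimum with $j$ least. The index $i$ is determined by the congruence $i\equiv\lambda\pmod b$. Consider the term of $f(u+w)$ in $w^j$. The pair $(i,j)$ contributes an element of weight exactly $\lambda$, because $b^j$ is prime to $p$. Every other pair $(i',j')$ with $j'\le j$ contributes an element of greater weight, and the pairs with $j'>j$ contribute nothing. Therefore $\wt f(u+w)\le\lambda<kb\le mb$, a contradiction.

Since $e\equiv t^b\pmod p$, the claim shows that $t^{kb}$ divides $f$ modulo $p$. Thus $kb\le p-1$, contrary to the hypothesis.
\end{proof}

In particular, for given $n$ and $m$ the group is regular if $p\ge mn$ and irregular if $p\le mn-m^2$. We can also express the results in terms of the first $m$ at which regularity fails.

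\begin{corollary}\label{C:m0}
Suppose that $p\le n^2-n+1$, and let $m_0(n,p)$ be the least $m$ for which $P(n,m)$ is irregular.
\begin{enumerate}[{\rm (a)}]
\item We have $\lceil(p+1)/n\rceil\le m_0(n,p)\le\lceil(2p-5)/n\rceil+2$.
\item If $p\le n^2/4$, then $m_0(n,p)\le\lceil p/n+4p^2/n^3\rceil$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a)~The lower bound holds because $P(n,m)$ is regular when $p\ge nm$. The upper bound is Theorem~\ref{T:largem}.

(b)~Let $\kappa$ be the smaller real root of $\kappa(n-\kappa)=p$. Since $p\le\lfloor n^2/4\rfloor$, we have $\kappa\le\lfloor n/2\rfloor$. So Theorem~\ref{T:smallm} applies with $k=m=\lceil\kappa\rceil$. Finally $\kappa=p/(n-\kappa)\le2p/n$, and hence $\kappa=p/n+\kappa^2/n\le p/n+4p^2/n^3$.
\end{proof}

\begin{example}
Let $p=97$. The results of~\cite{Kol06,KL} decide the question for large $m$ when $n\le9$ or $n\ge33$. Theorem~\ref{T:regular} shows that $P(10,m)$ is regular for all $m$, and Theorem~\ref{T:largem} shows that $P(n,m)$ is irregular whenever $n\ge11$ and $m\ge20$. For some $n$ the answer is now known for every $m$. For instance, $3\cdot29\le97\le4\cdot25$, so $P(29,m)$ is regular if and only if $m\le3$.
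\end{example}

The part of Question~\ref{Q:W} that remains open is the following.

\begin{question}
What is the exact value of $m_0(n,p)$ within the range given by Corollary~\ref{C:m0}?
\end{question}

\section{Chevalley groups}\label{S5}

In this section we consider the analogue of Question~\ref{Q:W} for other root systems. It was studied in~\cite{Kol06}, for the symplectic and orthogonal groups in~\cite{KM}, and for type $G_2$, where it was answered, in~\cite{KL}.

Let $\GG$ be the simply connected Chevalley group scheme with irreducible root system $\Phi$ of rank $l$, and let $\mathfrak g$ be its Lie algebra over $\ZZ_p$. Let $S$ be the preimage in $\GG(\ZZ_p)$ of a Sylow $p$-subgroup of $\GG(\FF_p)$. Then $S$ is a pro-$p$ group of dimension $|\Phi|+l$. Its image $P(\Phi,m)$ in $\GG(\ZZ/p^m\ZZ)$ is a Sylow $p$-subgroup.

\begin{theorem}\label{T:Chevalley}
\begin{enumerate}[{\rm (a)}]
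\item If $p>|\Phi|+1$, then $P(\Phi,m)$ is regular for every $m$.
\item If $p\le|\Phi|+1$, then $P(\Phi,m)$ is irregular for all sufficiently large $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)~Since $|\Phi|$ is even and positive, we have $p\ge|\Phi|+3$. The group $\GG$ has a non-trivial representation over $\QQ_p$ whose dimension $n$ is given below.
\[
\begin{array}{c|ccccccccc}
\Phi&A_l&B_l&C_l&D_l&G_2&F_4&E_6&E_7&E_8\\ \hline
|\Phi|&l(l+1)&2l^2&2l^2&2l(l-1)&12&48&72&126&240\\
n&l+1&2l+1&2l&2l&7&26&27&56&248
\end{array}
\]
Except in type $E_8$ we have $n\le|\Phi|+1\le p-2$. In type $E_8$ the prime $p$ exceeds $241$, so $p\ge251$ and again $n\le p-2$. The kernel of the representation is central, of order at most $\max(l+1,4)<p$, so it meets $S$ trivially. A pro-$p$ subgroup of $\GL_n(\QQ_p)$ preserves a lattice, and is therefore conjugate to a subgroup of $P_n$. So we may regard $S$ as a closed subgroup of $P_n$, with $L(S)\cong\mathfrak g\otimes\QQ_p$.

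Now $\dim S=|\Phi|+l\le2|\Phi|\le2p-4$. For $x\in S$, the rank of $a\mapsto ax-xa$ on $L(S)$ is the rank of $\mathrm{Ad}(x)-1$. The latter is at most $|\Phi|$ for semisimple elements of $\GG$. These are Zariski dense, so the same bound holds for all elements. As $|\Phi|\le p-3$, Proposition~\ref{P:regular} applies.

(b)~The $\ZZ_p$-points of a split maximal torus that are trivial modulo $p$ lie in $S$, and are Zariski dense in the torus. The roots are distinct non-trivial characters. So we can choose such a point $x$ for which the numbers $\tau_\alpha=\alpha(x)^{-1}-1\in\ZZ_p$, with $\alpha\in\Phi$, are distinct and non-zero.

Suppose that $P(\Phi,2k)$ is regular. The kernel $A$ of the map $\GG(\ZZ/p^{2k}\ZZ)\to\GG(\ZZ/p^k\ZZ)$ is isomorphic to $\mathfrak g/p^k\mathfrak g$, with conjugation given by the adjoint action. Apply Lemma~\ref{L:abelian} to $x$ and to the sum $y\in A$ of the root vectors $e_\alpha$ in a Chevalley basis. Since $Te_\alpha=\tau_\alpha e_\alpha$, there is an admissible polynomial $g$ with
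\[
 v(\tau_\alpha)+v(g(\tau_\alpha))\ge k\qquad\text{for all $\alpha\in\Phi$.}
\]
As $|\Phi|\ge p-1$, Lemma~\ref{L:interpolation} bounds $\min_\alpha v(g(\tau_\alpha))$ by a constant that depends only on $x$. Hence $k$ is bounded. So $P(\Phi,2k)$ is irregular for some $k$, and it is a quotient of $P(\Phi,m)$ for all $m\ge2k$.
\end{proof}

\begin{example}
The Sylow $p$-subgroups of $\mathrm{Sp}_{2l}(\ZZ/p^m\ZZ)$ are regular for all $m$ if and only if $p>2l^2+1$. In type $E_8$ the condition is $p\ge251$.
\end{example}

\end{document}
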